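\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\edge}{\operatorname{edge}}
\newcommand{\suc}{\operatorname{succ}}

\title{FO Model Checking of Interval Graphs by Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganian, Hlin\v{e}n\'y, Kr\'al', Obdr\v{z}\'alek, Schwartz and Teska proved that
FO and successor-invariant FO properties can be tested in time $O(n\log n)$ on
graphs represented by $n$ intervals with lengths from a fixed finite set of
reals. We give a short self-contained proof: once the intervals are sorted, each
quantifier can be eliminated by a constant number of left-to-right scans. The
algorithm is linear apart from the sorting, and its constants depend on the
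number of lengths but not on their values. The argument also covers
order-invariant FO and posets of bounded width.
\end{abstract}

\maketitle

\section{Introduction}

An algorithmic meta-theorem provides efficient algorithms for all problems
definable in a logic, as long as the inputs come from a suitable class.
Courcelle's theorem~\cite{Cou90} does this for monadic second order logic and
graphs of bounded tree-width. For first order (FO) logic, the theory of sparse
classes runs from Seese's linear time algorithm for graphs of bounded
degree~\cite{See96} to the algorithm of Grohe, Kreutzer and
Siebertz~\cite{GKS17} for nowhere dense classes.

One of the early results on dense graphs concerns \emph{$L$-interval graphs},
the intersection graphs of intervals whose lengths belong to a set $L$. Ganian,
Hlin\v{e}n\'y, Kr\'al', Obdr\v{z}\'alek, Schwartz and Teska~\cite{GHK15} showed
that, for finite $L$, every FO property of such a graph can be decided from its
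representation in time $O(n\log n)$. Their proof combines
Ehrenfeucht--Fra\"iss\'e games, the pruning of game trees and an analysis of
integer combinations of the lengths to delete vertices until the degree is
bounded, and it then applies Seese's theorem. A further construction with
auxiliary intervals extends the result to successor-invariant FO.

Other proofs of tractability have appeared since. Gajarsk\'y et
al.~\cite{GHL15} simplified and generalized the result, with quadratic running
time, by reducing it to posets of bounded width. For these they prove a locality
lemma about an inductively defined sequence of types and digraphs. One can also
bound the twin-width~\cite{BH21,BHJ22} and run the model checking algorithm of
Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW22} on a contraction sequence.
Very recently, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26} treated the much
wider setting of monadically dependent classes. Each of these routes passes
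through a substantial general theorem.

We prove the main theorem of~\cite{GHK15} (Theorem~\ref{thm:main} below) and its
successor-invariant version (Theorem~\ref{thm:succ}) from one elementary lemma.
The proof needs no games, locality theorems or decompositions, and it relies on
no other result. The idea can be seen in an example. Suppose that some interval
$z$ of length $a$ fits between the intervals $x$ and $y$. Then so does the
\emph{first} interval of length $a$ that starts after $x$ ends. Call it $f(x)$.
The quantifier $\exists z$ can thus be replaced by the substitution $z:=f(x)$.
The function $f$ is nondecreasing in the left-to-right order. This has two
consequences: $f$ can be tabulated in one scan, and the new formula is again of a
form to which the same step applies.

The logical principle behind this step is known. Simon~\cite[Proposition~4.1]{Sim11}
proved, by a back-and-forth argument, that a colored linear order with monotone
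relations eliminates quantifiers once all definable sets and all definable
monotone relations are named. Our Lemma~\ref{lem:elim} is an algorithmic form of
that statement and rests on the same observation, namely that only the tightest
bounds on a variable matter. Bollig, Fortin and Gastin~\cite{BFG18} and
Fortin~\cite{For19} use related arguments to translate FO into its three-variable
fragment. Replacing a quantifier by finitely many test terms is classical, see
e.g.~\cite{Coo72}, and quantifier elimination over unary functions has been used
for model checking on sparse classes~\cite{DG07,DKT13}. Our functions also
resemble the arcs of~\cite{GHL15}, which point to the nearest element of each
type. What we add is the observation that the elimination for monotone relations
can be done in linear time, and that it applies directly to $L$-interval graphs.

The short proof gives slightly more than the original one. After sorting, the
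algorithm runs in linear time, which~\cite{GHK15} obtains for rational lengths
only, and its constants do not depend on the values of the lengths. On the other
hand, it does not produce the equivalent subgraph of bounded degree that is the
intermediate step in~\cite{GHK15}.

Section~\ref{sec:prelim} contains the definitions. The main theorem is proved in
Section~\ref{sec:fo} and extended to invariant sentences in
Section~\ref{sec:succ}. In Section~\ref{sec:posets}, we derive the results
of~\cite{GHL15} in the same way.

\section{Preliminaries}\label{sec:prelim}

Let $L$ be a set of reals. An \emph{$L$-representation} of a graph $G$ assigns to
each vertex $v$ an interval $J(v)=[\ell(v),r(v))$ with $r(v)-\ell(v)\in L$, so
that distinct vertices are adjacent exactly when their intervals meet. End points
may coincide. FO formulas about graphs are built from the atoms $x=y$ and
$\edge(x,y)$. Graphs and structures are non-empty, and $[n]=\{1,\dots,n\}$.

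As in~\cite{GHK15}, the representation is a part of the input, and we work on a
RAM with unit cost arithmetic on reals. We only ever subtract and compare reals.
The constants in the $O$-notation may depend on the formula and on $L$.

\subsection{Monotone Structures}

A binary relation $R$ on $[n]$ is \emph{monotone} if
\[
 R(u,v),\quad u'\le u,\quad v\le v' \qquad\text{imply}\qquad R(u',v').
\]
For instance, $\le$ is monotone. A \emph{monotone structure} has universe $[n]$
and finitely many constants, unary relations, nondecreasing functions
$[n]\to[n]$ and monotone binary relations, one of which is $\le$. In formulas
about such structures, $s=t$ abbreviates $s\le t\wedge t\le s$. A
\emph{literal} is an atomic formula or its negation. Note that every term
contains at most one variable and is a nondecreasing function of it.

A monotone structure is \emph{accessible} if its constants, function values and
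relations can be evaluated in constant time. We do not require the binary
relations to be stored as tables. In an accessible structure, a fixed
quantifier-free formula can be evaluated on any given tuple in constant time.

\section{FO Model Checking}\label{sec:fo}

We first show how to remove a single quantifier.

\begin{lem}\label{lem:elim}
For every quantifier-free formula $\psi(\bar x,z)$ there is a quantifier-free
formula $\psi^*(\bar x)$, using new constant and function symbols, with the
following property. Every accessible monotone structure on $[n]$ in the signature
of $\psi$ can be expanded in time $O(n)$ to an accessible monotone structure in
which $\exists z\,\psi$ and $\psi^*$ are equivalent.
\end{lem}

\begin{proof}
Write $\psi$ in disjunctive normal form. Since $\exists$ distributes over $\vee$,
the disjuncts can be treated separately, and so we may assume that $\psi$ is a
conjunction of literals. Let $P(z)$ be the conjunction of those literals whose
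only variable is $z$. Any other literal containing $z$ has exactly one more
variable $x$, and it is of one of two kinds, where $s$ and $t$ are terms:
\begin{itemize}
\item a \emph{lower bound}, $R(s(x),t(z))$ or $\neg R(t(z),s(x))$, which stays
      true when $z$ is increased or $x$ is decreased;
\item an \emph{upper bound}, $R(t(z),s(x))$ or $\neg R(s(x),t(z))$, which stays
      true when $z$ is decreased.
\end{itemize}
Let $\lambda_1(y_1,z),\dots,\lambda_m(y_m,z)$ be the lower bounds, where $m\ge0$
and the $y_i$ are variables from $\bar x$, not necessarily distinct. With the
convention $\min\emptyset=n$, define
\[
 c=\min\{v: P(v)\},\qquad f_i(u)=\min\{v: P(v)\wedge\lambda_i(u,v)\},
\]
and let
\[
 \psi^*(\bar x)\;\equiv\;\psi(\bar x,c)\vee\bigvee_{i=1}^m\psi(\bar x,f_i(y_i)).
\]

The set defining $f_i(u)$ can only shrink as $u$ grows, so $f_i$ is
nondecreasing. We can therefore tabulate $f_i(1),\dots,f_i(n)$ in this order,
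starting the search for $f_i(u+1)$ at $f_i(u)$. This takes at most $2n$
evaluations of $P\wedge\lambda_i$. One more scan finds $c$. Hence the expanded
structure is monotone and accessible, and it is computed in time $O(n)$.

Clearly, $\psi^*$ implies $\exists z\,\psi$. For the converse, fix values of
$\bar x$ and suppose that $\psi(\bar x,v)$ holds. Then $v$ belongs to each of the
sets defining $c,f_1(y_1),\dots,f_m(y_m)$. So these $m+1$ elements satisfy $P$
and are at most $v$. Let $w$ be the largest of them. Each lower bound $\lambda_i$
holds at $w$, because it holds at $f_i(y_i)\le w$. Each upper bound holds at $w$,
because it holds at $v\ge w$. Finally, $P(w)$ holds, and the remaining literals
do not contain $z$. Thus $\psi(\bar x,w)$ is true, and so is $\psi^*(\bar x)$.
\end{proof}

\begin{thm}\label{thm:monotone}
Every fixed FO sentence can be decided in time $O(n)$ on accessible monotone
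structures with universe $[n]$.
\end{thm}

\begin{proof}
Write each $\forall$ as $\neg\exists\neg$. As long as a quantifier remains, take
an innermost subformula $\exists z\,\psi$, expand the structure by
Lemma~\ref{lem:elim}, and replace the subformula by $\psi^*$. Each step removes
one quantifier and takes time $O(n)$, and the formulas that arise do not depend
on the structure. The final sentence is quantifier-free, so we evaluate it in
constant time.
\end{proof}

The main theorem follows by sorting the intervals.

\begin{thm}\label{thm:main}
Let $L$ be a finite set of reals and $\Phi$ an FO sentence. Given an
$L$-representation of an $n$-vertex graph $G$, one can decide whether
$G\models\Phi$ in time $O(n\log n)$. If the intervals are given sorted by their
left end points, time $O(n)$ suffices.
\end{thm}

\begin{proof}
Number the vertices $1,\dots,n$ so that $\ell(1)\le\dots\le\ell(n)$, breaking
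ties arbitrarily. For each positive $a\in L$, define
\[
 C_a(v)\iff r(v)-\ell(v)=a,\qquad\qquad R_a(u,v)\iff \ell(u)-\ell(v)<a.
\]
Since $\ell$ is nondecreasing, each $R_a$ is monotone. Together with $\le$, these
relations form an accessible monotone structure on $[n]$.

If $C_a(v)$ holds, then $R_a(u,v)$ says that $\ell(u)<r(v)$. Two intervals meet
exactly when both are non-empty and each starts before the other ends. Hence
$\edge(x,y)$ is equivalent to
\[
 x\ne y\;\wedge\bigvee_{a,b\in L,\ a,b>0}
 \big(C_a(x)\wedge C_b(y)\wedge R_b(x,y)\wedge R_a(y,x)\big).
\]
Substitute this formula into $\Phi$ and apply Theorem~\ref{thm:monotone}.
\end{proof}

All formulas in the proof are computable from $\Phi$ and the number of positive
lengths. We therefore have a single algorithm for all $L$ and $\Phi$, whose
running time after sorting is $g(|L|,|\Phi|)\cdot n$ for a computable
function~$g$.

\section{Successor-invariant FO}\label{sec:succ}

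Consider FO sentences about graphs that may also use a linear order $\le$ of the
vertices, or the successor relation $\suc$ of such an order. The sentence is
\emph{order-invariant}, respectively \emph{successor-invariant}, if its truth
value on each finite graph is the same for all choices of the order. Such
sentences need no new construction, because our structure is already ordered.

\begin{thm}\label{thm:succ}
Theorem~\ref{thm:main} also holds for successor-invariant and for
order-invariant FO sentences $\Phi$.
\end{thm}

\begin{proof}
By invariance, we may evaluate $\Phi$ with the order $\le$ from the proof of
Theorem~\ref{thm:main}. Its successor relation is defined by
\[
 \suc(x,y)\;\equiv\;\neg(y\le x)\wedge\forall z\,(z\le x\vee y\le z).
\]
Substitute the definitions of $\suc$ and $\edge$ into $\Phi$ and apply
Theorem~\ref{thm:monotone}.
\end{proof}

The freedom to choose the order is essential. With a successor relation
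prescribed by the input, FO model checking is AW[$*$]-hard already on unit
interval graphs~\cite[Section~6]{GHK15}.

\section{Posets and Proper Families of Intervals}\label{sec:posets}

This section is not needed for the theorems above. It shows that
Theorem~\ref{thm:monotone} also yields the generalizations due to Gajarsk\'y et
al.~\cite{GHL15}. That posets of finite width can be encoded by monotone
relations is known; see~\cite[Section~4]{Sim11} and the reference given there. A
family of non-empty intervals is \emph{proper} if no member is a proper subset of
another.

\begin{prop}\label{prop:posets}
For every fixed $k$, a fixed FO sentence can be decided
\begin{enumerate}
\item in time $O(n)$ on an $n$-element poset with constant time comparisons,
      given with a partition into at most $k$ chains, each listed in increasing
      order;
\item in time $O(n\log n)$ on an $n$-vertex interval graph, given with a
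      representation partitioned into at most $k$ proper families.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), sort each family by left end points. As the family is proper, its
right end points are then nondecreasing too. In both cases, concatenate the
lists, so that the non-empty parts become blocks $B_1,B_2,\dots$ of consecutive
elements of $[n]$. Let $Q(u,v)$ be the partial order in case (1), and the
relation $\ell(u)<r(v)$ in case (2). On each product $B_i\times B_j$, the
relation $Q$ stays true when its first argument is decreased or its second
argument is increased.

Let $\pi_i(u)$ be the element of $B_i$ nearest to $u\in[n]$. The map $\pi_i$ is
nondecreasing, so $Q_{ij}(u,v)\iff Q(\pi_i(u),\pi_j(v))$ defines a monotone
relation on $[n]$, which can be tested in constant time. Moreover,
\[
 Q(x,y)\iff\bigvee_{i,j}\big(B_i(x)\wedge B_j(y)\wedge Q_{ij}(x,y)\big),
\]
and in case (2), $\edge(x,y)$ is equivalent to
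$x\ne y\wedge Q(x,y)\wedge Q(y,x)$. Now apply Theorem~\ref{thm:monotone} to the
structure formed by $\le$, the sets $B_i$ and the relations $Q_{ij}$.
\end{proof}

An $n$-element poset of width $k$ can be partitioned into $k$ chains in time
$O(kn^2)$~\cite{FRS03}. After sorting the chains, part (1) thus gives the
quadratic algorithm of~\cite{GHL15} for posets of bounded width. As in
Section~\ref{sec:succ}, the proposition extends to order-invariant sentences; for
posets, this extension was first proved in~\cite{EHK20}, with quadratic running
time.

\end{document}
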